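\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HHd}{\mathbb H_\delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\title{On the spectral radius of a random matrix\\
with a variance profile: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hachem and Louvaris that bounds the
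spectral radius of a non-Hermitian random matrix with a possibly sparse variance
profile, when the entries have only two moments. The reverse characteristic
polynomial is multiplied by the exponential of a truncated series of traces. Two
second moment bounds and Markov's inequality show that the product is close to
one, so that it cannot vanish. No central limit theorem and no compactness
argument is needed. The asymptotic equivalent of the characteristic polynomial
found by the same authors is then recovered from these bounds by a short
cumulant computation.
\end{abstract}

\section{Problem description and results}\label{sec-pb}

Consider i.i.d.\ complex random variables $(W_{ij})_{i,j\ge1}$ with
$\E W_{11}=0$ and $\E|W_{11}|^2=1$, and deterministic $n\times n$ matrices
$S^{(n)}=[s^{(n)}_{ij}]$ with non-negative entries. We are interested in the
spectral radius $\rho(X^{(n)})$ of
\[
X^{(n)}=\Bigl[\sqrt{s^{(n)}_{ij}}\,W_{ij}\Bigr]_{i,j=1}^n
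\]
under the two assumptions made by Hachem and Louvaris in~\cite{HL}.

\begin{assumption}\label{as-S}
There are constants $C_S,C_S'>0$ and positive numbers $K_n\to\infty$ such that,
for every $n$:
\begin{enumerate}
\item[(i)] all the row sums of $S^{(n)}$, or all its column sums, are at most
$C_S$;
\item[(ii)] all the entries of $S^{(n)}$ are at most $C_S'/K_n$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as-det}
For every $t\in[0,1)$, we have
$\liminf_n\min_{\gamma\in[0,t]}\det(I-\gamma S^{(n)})>0$.
\end{assumption}

Our aim is to give a simple proof of their main result.

\begin{thm}[{\cite[Th.~1.3]{HL}}]\label{th-main}
Under Assumptions~\ref{as-S} and~\ref{as-det}, for every $\varepsilon>0$,
\[
\PP\bigl[\rho(X^{(n)})\ge1+\varepsilon\bigr]\xrightarrow[n\to\infty]{}0 .
\]
\end{thm}

For $s^{(n)}_{ij}=1/n$, this bound was obtained under additional assumptions on
$W_{11}$ in \cite{Gem,BY,BCCT}, and with two moments by Bordenave, Chafa\"{\i}
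and Garc\'{\i}a-Zelada~\cite{BCG}. Profiles whose entries are all of order $1/n$
were treated by Alt, Erd\H{o}s and Kr\"uger~\cite{AEK} through a local law.
Han~\cite{Han} deals with inhomogeneous matrices by means of traces of high
powers, under conditions that link the tails of the entries to the size of the
variances. Mohanty and Rajaraman~\cite{MR} have a very short argument based on
Jensen's formula, which bounds the expected number of outliers by a constant but
does not exclude them. We know of no earlier proof of Theorem~\ref{th-main} in
its full generality other than that of~\cite{HL}.

That proof follows~\cite{BCG}, as does Coste's work~\cite{Cos} on Bernoulli
matrices. It shows that the polynomials
\[
q_n(z)=\det(I-zX^{(n)})
\]
form a tight sequence of random holomorphic functions, identifies the limit
points through a joint central limit theorem for traces, and observes that these
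limits have no zeros. In~\cite{HL}, the tightness rests on the theory of
Fredholm permanents, and the central limit theorem on a combinatorial analysis
of the mixed moments of all orders.

We do not look for a limit of $q_n$. Let $Y$ be a truncated version of $X^{(n)}$
and let $T_L(z)=\sum_{k\le L}z^k\tr Y^k/k$. For purely algebraic reasons,
\[
\det(I-zY)\,e^{T_L(z)}=1+O(z^{L+1}).
\]
If each of the two factors is bounded on a disk of radius $R<1$, uniformly in
$L$, then their product is $1+O((r/R)^L)$ on a disk of radius $r<R$, where it
has no zero once $L$ is large. Rough upper bounds are therefore enough, and
second moments provide them. This argument is carried out in
Sections~\ref{sec-prel}--\ref{sec-end}.

The asymptotics of $q_n$ are thus no longer a step towards
Theorem~\ref{th-main}, but they can be recovered with little extra work. Fix
$\delta\in(0,1)$, and let $\HHd$ be the space of holomorphic functions on
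$\{|z|<1-\delta\}$, with the topology of locally uniform convergence. For random
elements of $\HHd$, write $U_n\sim_n U_n'$ if both sequences of laws are
relatively compact and $\E f(U_n)-\E f(U_n')\to0$ for every bounded continuous
$f$. Put $\beta=\E W_{11}^2$, and let $(Z_k)_{k\ge1}$ be independent centered
complex Gaussian variables with $\E|Z_k|^2=1$ and $\E Z_k^2=\beta^k$.

\begin{thm}[{\cite[Th.~1.4]{HL}}]\label{th-chpol}
Under Assumptions~\ref{as-S} and~\ref{as-det}, the formulas
\[
\kappa_n(z)=\sqrt{\det(I-\beta z^2S^{(n)})},\quad \kappa_n(0)=1,
\qquad
F_n(z)=\sum_{k\ge1}z^kZ_k\sqrt{\frac{\tr (S^{(n)})^k}{k}}
\]
define, for large $n$, an element and a random element of $\HHd$. The sequence
$(F_n)$ is tight, $|\kappa_n|$ is bounded away from zero and infinity on compact
sets, uniformly in large $n$, and $q_n\sim_n\kappa_ne^{-F_n}$.
\end{thm}

\begin{rem}
Several of our ingredients are borrowed. The orthogonal expansion of $q_n$ comes
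from \cite[App.~A]{BZ} and~\cite{BCG}. Measuring the truncation error on the
coefficients of $q_n$, and not on the traces, is also an idea of~\cite{BCG}. The
product $\det(I-zY)e^{T_L(z)}$ is the classical regularized determinant
\cite[Ch.~9]{Sim}. Multiplication by a zero-free factor is used together with
Jensen's formula in \cite{BHLLR,KL}, and is suggested for characteristic
polynomials in a remark of~\cite{MR}. That method calls for the second moment of
the product, whereas we only bound its factors. Finally, that only cycles matter
in the traces is known from~\cite{BCG,HL}; our proof of this fact,
Lemma~\ref{lem-graph}, is an edge-by-edge form of the classical ear
decomposition.
\end{rem}

\section{Case studies}\label{sec-app}

The proof of Theorem~\ref{th-main} applies unchanged to two models in which the
laws of the normalized entries depend on $n$. In both, $S^{(n)}$ satisfies
Assumptions~\ref{as-S} and~\ref{as-det}. Nothing in this section is needed for
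the two theorems above.

\subsection{Entries bounded by one}

\begin{prop}\label{prop-bdd}
The conclusion of Theorem~\ref{th-main} holds for any matrices $X^{(n)}$ with
independent centered entries such that $\E|X^{(n)}_{ij}|^2\le s^{(n)}_{ij}$ and
$|X^{(n)}_{ij}|\le1$.
\end{prop}

It is asked in~\cite{MR} when the bounds obtained there can be made to hold with
high probability, and this is one such setting. An example in~\cite{MR} shows
that the conclusion can fail for entries bounded by $\sqrt2$.

\subsection{Erd\H{o}s--R\'enyi sampling with a slowly growing degree}

Let $d_n\to\infty$ be such that $d_ns^{(n)}_{ij}\le1$, and let the
$B^{(n)}_{ij}$ be Bernoulli variables with means $d_ns^{(n)}_{ij}$, independent
of each other and of $(W_{ij})$.

\begin{prop}\label{prop-ER}
The conclusion of Theorem~\ref{th-main} holds for
$X^{(n)}=d_n^{-1/2}[B^{(n)}_{ij}W_{ij}]_{i,j=1}^n$.
\end{prop}

For profiles sampled from a continuous function and $\log n\le d_n=o(n)$, this
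is \cite[Cor.~2.4]{HL}. Hachem and Louvaris expected that the condition
$d_n\ge\log n$ could be dropped by not conditioning on the $B^{(n)}_{ij}$
\cite[Rem.~2.6]{HL}, and the proposition confirms it.

\section{Proof of Theorems~\ref{th-main} and~\ref{th-chpol}}\label{sec-prf}

We drop the superscript $^{(n)}$ and always take $n$ large. Transposing $S$
changes neither the law of $q_n$ nor the spectrum of $S$, so we assume that the
\emph{row} sums of $S$ are at most $C_S$. For a power series
$f(z)=\sum_kf_kz^k$, put
\[
\|f\|_r=\sum_{k\ge0}|f_k|r^k .
\]
This norm dominates $|f(z)|$ for $|z|\le r$ and satisfies
$\|fg\|_r\le\|f\|_r\|g\|_r$, whence $\|e^f\|_r\le e^{\|f\|_r}$. We shall use the
following identity, obtained by expanding $\log(1-z\lambda)$ for each eigenvalue
$\lambda$ of a matrix $M$:
\begin{equation}\label{logdet}
\det(I-zM)=\exp\Bigl(-\sum_{k\ge1}\frac{z^k}{k}\tr M^k\Bigr),
\qquad |z|\rho(M)<1 .
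\end{equation}

A \emph{digraph} is a set $H\subset\{1,\dots,n\}^2$ of edges, and its vertices
are the endpoints of these edges. We write $|H|$ for the number of edges, and
$M_H=\prod_{e\in H}M_e$. The letter $c$ always stands for a \emph{cycle}, that
is, a digraph $\{(i_1,i_2),\dots,(i_k,i_1)\}$ with $k\ge1$ and $i_1,\dots,i_k$
distinct.

\subsection{Preliminaries: weight of the cycles and truncation}\label{sec-prel}

Let $t\in(0,1)$. Assumption~\ref{as-det} provides a constant $\Lambda_t$ such
that $\det(I-\gamma S)\ge e^{-\Lambda_t}$ for all $\gamma\in[0,t]$ and all large
$n$. By the Perron--Frobenius theorem, $\rho(S)$ is an eigenvalue of $S$, so
$t\rho(S)<1$. A cycle with $k$ edges accounts for $k$ terms of $\tr S^k$, and
\eqref{logdet} gives
\begin{equation}\label{cycles}
\sum_ct^{|c|}S_c\le\sum_{k\ge1}\frac{t^k}{k}\tr S^k
=-\log\det(I-tS)\le\Lambda_t .
\end{equation}

Let $V_{ij}$ be $W_{ij}\one_{|W_{ij}|\le K_n^{1/4}}$ minus its expectation, and
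put $Y_{ij}=\sqrt{s_{ij}}\,V_{ij}$. Then $\E|V_{11}|^2\le1$ and
$\theta_n:=\|W_{11}-V_{11}\|_{L^2}\to0$, while
$|Y_{ij}|\le\eta_n:=2\sqrt{C_S'}\,K_n^{-1/4}\to0$. The proof of
Theorem~\ref{th-main} uses only that the pairs $(X_e,Y_e)$ are independent and
centered, with
\begin{equation}\label{XY}
\E|Y_e|^2\le\E|X_e|^2\le s_e,\qquad |Y_e|\le1,\qquad
\E|X_e-Y_e|^2\le\theta_n^2s_e,\qquad\theta_n\to0 .
\end{equation}
We set
\[
\tilde q_n(z)=\det(I-zY),\qquad T_L(z)=\sum_{k=1}^L\frac{z^k}{k}\tr Y^k .
\]

\subsection{Size of the characteristic polynomial}

\begin{lem}\label{lem-det}
For $R\in(0,1)$, we have $\limsup_n\E\|\tilde q_n\|_R<\infty$ and
$\E\|q_n-\tilde q_n\|_R\to0$.
\end{lem}

\begin{proof}
Let $\cU_k$ be the set of digraphs with $k$ edges that are unions of
vertex-disjoint cycles. By the Leibniz formula, the coefficient of $z^k$ in
$\det(I-zM)$ is $\sum_{H\in\cU_k}\pm M_H$, with signs depending only on $H$. Put
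$p_k=\sum_{H\in\cU_k}S_H$. By~\eqref{cycles},
\[
R^kp_k\le\prod_c\bigl(1+R^{|c|}S_c\bigr)\le e^{\Lambda_R}.
\]
If $H\ne H'$, some edge belongs to only one of them. Hence the variables $Y_H$
are orthogonal in $L^2$, and so are the variables $X_H-Y_H$. Moreover
$\|Y_H\|_{L^2}\le\sqrt{S_H}$, and replacing one factor at a time gives
$\|X_H-Y_H\|_{L^2}\le|H|\theta_n\sqrt{S_H}$. The coefficients of $z^k$ in
$\tilde q_n$ and in $q_n-\tilde q_n$ thus have $L^2$ norms at most $\sqrt{p_k}$
and $k\theta_n\sqrt{p_k}$. Therefore
\[
\E\|\tilde q_n\|_R\le e^{\Lambda_R/2}\sum_{k\ge0}R^{k/2},\qquad
\E\|q_n-\tilde q_n\|_R\le\theta_n\,e^{\Lambda_R/2}\sum_{k\ge1}kR^{k/2}.\qedhere
\]
\end{proof}

\subsection{Size of the traces}

Let $\cG_m$ be the set of non-empty strongly connected digraphs that have at
most $m$ edges and are not cycles.

\begin{lem}\label{lem-graph}
For fixed $m$, we have $\sum_{H\in\cG_m}S_H=O(1/K_n)$.
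\end{lem}

\begin{proof}
By strong connectivity, each $H\in\cG_m$ can be grown from one of its cycles $c$
by adding edges $e_1,\dots,e_j$, with $1\le j\le m-|c|$, each of which starts at
a vertex already present. The last edge also ends at a vertex already present,
since otherwise no edge of $H$ would leave its endpoint. At every stage there
are at most $m$ vertices.

Now sum $S_cs_{e_1}\cdots s_{e_j}$ in the reverse order. The sum over $e_j$ is
at most $m^2C_S'/K_n$. Each of the sums over $e_{j-1},\dots,e_1$ is at most
$mC_S$. The sum over $c$ is at most $2^m\Lambda_{1/2}$ by~\eqref{cycles}, and
$j$ takes fewer than $m$ values.
\end{proof}

\begin{lem}\label{lem-tr}
For $R\in(0,1)$, we have $\sup_L\limsup_n\E\|T_L\|_R<\infty$.
\end{lem}

\begin{proof}
Fix $k$. For a closed walk $w=(i_1,\dots,i_k)$, let
$Y(w)=Y_{i_1i_2}\cdots Y_{i_ki_1}$, so that $\tr Y^k=\sum_wY(w)$. The edges of
$w$, without repetition, form a strongly connected digraph $[w]$. For two such
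walks,
\[
\bigl|\E\,Y(w)\overline{Y(w')}\bigr|\le S_{[w]\cup[w']}.
\]
Indeed, the expectation factorizes over the edges. An edge $e$ used once gives a
factor $0$, and an edge used at least twice gives a factor of modulus at most
$\E|Y_e|^2\le s_e$, because $|Y_e|\le1$. Separating the pairs with no common
edge from the others, we get
\[
\E|\tr Y^k|^2\le\Bigl(\sum_wS_{[w]}\Bigr)^2
+\sum_{[w]\cap[w']\ne\emptyset}S_{[w]\cup[w']}.
\]
The digraphs in these two sums are strongly connected, have at most $2k$ edges,
and occur at most $(2k)^{2k}$ times each. By Lemma~\ref{lem-graph}, those that
are not cycles contribute $o(1)$ to each sum. A closed walk of length $k$ inside
a cycle $c$ covers $c$ and is determined by its starting point. So $c$ occurs
only if $|c|\le k$, at most $k$ times in the first sum and $k^2$ times in the
second.

Take $t\in(R,1)$. By~\eqref{cycles},
$\sum_{|c|\le k}S_c\le a_k:=\Lambda_tt^{-k}$, so
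\[
\limsup_n\E|\tr Y^k|^2\le k^2a_k^2+k^2a_k\le k^2(1+a_k)^2 .
\]
Hence $\limsup_n\E\|T_L\|_R\le\sum_{k\ge1}R^k(1+a_k)<\infty$ for every $L$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th-main}}\label{sec-end}

Let $0<r<R<1$. By~\eqref{logdet}, the power series $\tilde q_ne^{T_L}$ has
constant term $1$ and no term of degree $1,\dots,L$. Thus
$\|\tilde q_ne^{T_L}-1\|_r\le(r/R)^L\|\tilde q_ne^{T_L}\|_R$, and
\[
\|q_ne^{T_L}-1\|_r\le e^{\|T_L\|_R}
\Bigl(\|q_n-\tilde q_n\|_R+(r/R)^L\|\tilde q_n\|_R\Bigr).
\]
Let $\alpha,A>0$. If the left-hand side is at least $\alpha$, then either
$\|T_L\|_R\ge A$ or the parenthesis is at least $\alpha e^{-A}$. By Markov's
inequality and Lemmas~\ref{lem-det} and~\ref{lem-tr},
\[
\limsup_n\PP\bigl[\|q_ne^{T_L}-1\|_r\ge\alpha\bigr]
\le\frac CA+\frac{Ce^A}{\alpha}\Bigl(\frac rR\Bigr)^L,
\]
where $C$ does not depend on $L$, $A$ or $\alpha$. Letting $L\to\infty$ and then
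$A\to\infty$, we obtain
\begin{equation}\label{key}
\lim_{L\to\infty}\limsup_n\PP\bigl[\|q_ne^{T_L}-1\|_r\ge\alpha\bigr]=0 .
\end{equation}

Take $r=1/(1+\varepsilon)$ and $\alpha=1$. If $\rho(X)\ge1+\varepsilon$, then
$q_n$ vanishes at some point of the disk $|z|\le r$, so
$\|q_ne^{T_L}-1\|_r\ge1$ for every $L$. By~\eqref{key}, the probability that
$\rho(X)\ge1+\varepsilon$ tends to zero. \qed

\subsection{Proof of Theorem~\ref{th-chpol}}

Let $r=1-\delta$. We work in the separable Banach algebra $\cA$ of power series
with $\|f\|_r<\infty$, which embeds continuously in $\HHd$. By~\eqref{cycles},
$\tr S^k/k\le\Lambda_rr^{-k}$ for all $k$. So the $k$-th terms of the series
$F_n$ and
\[
\mu_n(z)=\sum_{k\ge1}\frac{\beta^kz^{2k}}{2k}\tr S^k
\]
have norms at most $\sqrt{\Lambda_r}\,|Z_k|r^{k/2}$ and $\Lambda_rr^k$. These
bounds are almost surely summable and do not depend on $n$. Hence $F_n\in\cA$
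almost surely, and $(\mu_n)$ is bounded in $\cA$. By~\eqref{logdet},
$\kappa_n=e^{-\mu_n}$, which proves the assertions about $\kappa_n$.

Every subsequence has a further subsequence along which $\tr S^k$ converges, for
each $k$, to some $\tau_k$. We restrict $n$ to such a subsequence. By dominated
convergence, $F_n$ and $\mu_n$ converge almost surely in $\cA$, and their sum
tends to
\[
G(z)=\sum_{k\ge1}\frac{z^k}{k}G_k,\qquad
G_k=\sqrt{k\tau_k}\,Z_k+
\begin{cases}\beta^{k/2}\tau_{k/2}&\text{if $k$ is even,}\\
0&\text{if $k$ is odd.}\end{cases}
\]
In particular $\kappa_ne^{-F_n}\to e^{-G}$. As the first subsequence was
arbitrary, $(F_n)$ is tight, and it remains only to prove that $q_n\to e^{-G}$
in law.

\begin{lem}\label{lem-clt}
For fixed $L$, the vector $(\tr Y^k)_{k\le L}$ converges in law to
$(G_k)_{k\le L}$.
\end{lem}

\begin{proof}
Recall that the joint cumulant
\[
\cum(U_1,\dots,U_p)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!
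\prod_{B\in\pi}\E\prod_{i\in B}U_i ,
\]
where $\pi$ runs over the partitions of $\{1,\dots,p\}$, is multilinear and
vanishes when its arguments split into two independent non-empty groups. Let
each $U_i$ be $\tr Y^{k_i}$ or its conjugate, and put $m=k_1+\dots+k_p$. Expand
the cumulant as a sum over closed walks $w_1,\dots,w_p$, and let
$H=\bigcup_i[w_i]$. Each $H$ arises from at most $m^m$ tuples of walks.

A tuple contributes zero unless $H$ is connected, and therefore strongly
connected. In its cumulant, the product indexed by $\pi$ vanishes if the walks
of some block use an edge exactly once. Otherwise $m\ge2|H|$, and the product
has modulus at most $\eta_n^{m-2|H|}S_H$: for each edge, keep two of its
occurrences in one block and bound all the others by $\eta_n$. By
Lemma~\ref{lem-graph}, \eqref{cycles} and $\eta_n\to0$, we may thus keep, up to
$o(1)$, only the tuples for which $H$ is a cycle and $m=2|H|$.

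Each $k_i$ is then a multiple of $\ell=|H|$. So either $p=1$ and $k_1=2\ell$, or
$p=2$ and $k_1=k_2=\ell$; all other cumulants tend to zero. Each walk has $\ell$
possible starting points. With $\sigma_\ell=\ell\sum_{|c|=\ell}S_c$, we get
\begin{align*}
\E\tr Y^{2\ell}&=(\E V_{11}^2)^\ell\sigma_\ell+o(1),\\
\cum(\tr Y^\ell,\tr Y^\ell)&=\ell\,(\E V_{11}^2)^\ell\sigma_\ell+o(1),\\
\cum(\tr Y^\ell,\overline{\tr Y^\ell})
&=\ell\,(\E|V_{11}|^2)^\ell\sigma_\ell+o(1).
\end{align*}
Here $\E V_{11}^2\to\beta$ and $\E|V_{11}|^2\to1$. Also, a walk $w$ contributes
at most $(C_S'/K_n)^{\ell-|[w]|}S_{[w]}$ to $\tr S^\ell$, so
Lemma~\ref{lem-graph} and~\eqref{cycles} give
$\sigma_\ell=\tr S^\ell+o(1)\to\tau_\ell$. All the joint cumulants, and hence
all the joint moments, converge to those of the Gaussian vector
$(G_k)_{k\le L}$. The lemma follows by the method of moments.
\end{proof}

By this lemma, $e^{-T_L}$ converges in law in $\cA$, as $n\to\infty$, to
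$\exp(-\sum_{k\le L}z^kG_k/k)$. The latter tends almost surely to $e^{-G}$ as
$L\to\infty$. Finally,
\[
\|q_n-e^{-T_L}\|_r\le e^{\|T_L\|_r}\,\|q_ne^{T_L}-1\|_r ,
\]
so Lemma~\ref{lem-tr} and~\eqref{key} show that
$\lim_L\limsup_n\PP[\|q_n-e^{-T_L}\|_r\ge\alpha]=0$ for every $\alpha>0$.
Testing against bounded Lipschitz functions on $\cA$, we conclude that
$q_n\to e^{-G}$ in law. \qed

\section{Proofs for Section~\ref{sec-app}}

In each case it suffices to find $Y$ such that the pairs $(X_e,Y_e)$ are
independent, centered, and satisfy~\eqref{XY} for large $n$.

\subsection{Proof of Proposition~\ref{prop-bdd}}
Take $Y=X$ and $\theta_n=0$. \qed

\subsection{Proof of Proposition~\ref{prop-ER}}
Define $V_{ij}$ and $\theta_n$ as in Section~\ref{sec-prel}, with the truncation
level $d_n^{1/4}$, and take $Y_{ij}=d_n^{-1/2}B_{ij}V_{ij}$. Then
$|Y_{ij}|\le2d_n^{-1/4}\to0$, and the second moment bounds in~\eqref{XY} follow
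from $\E B_{ij}^2=d_ns_{ij}$. \qed

\end{document}
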